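\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{An Elementary Proof of the Completeness Relation\\
for Coherent States of a Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Perelomov's completeness relation is derived directly from the definition of
irreducibility. One telescoping sum and one orthogonal projection give both the
convergence of the integral and its value. Schur's lemma and spectral theory are
not used.
\end{abstract}

\section{Introduction}

The main result of Perelomov's paper [1] is the completeness relation
$d^{-1}\int dx\,|x\rangle\langle x|=I$, valid for the coherent states of an
irreducible unitary representation whenever $d=\int dx\,|\langle 0|x\rangle|^2$
is finite.

The derivation in [1] is short because it takes two things for granted. The
first is that the integral defines a bounded operator\footnote{Finiteness of $d$
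alone does not give this. For the reducible representation of ${\mathbb R}$ by
translations in $L^2({\mathbb R})$, with initial vector $\psi_0$, the integral is
multiplication by $2\pi|\hat\psi_0|^2$. This can be unbounded while
$d=2\pi\int|\hat\psi_0|^4$ is finite.}. The second is Schur's lemma in infinite
dimensions. These two facts contain the whole difficulty.

Complete proofs come from the theory of square-integrable representations [2--4];
for homogeneous spaces see [5,6]. Those known to me have two stages. The closed
operator $\psi\mapsto\langle x|\psi\rangle$ is first reduced to bounded
operators, by polar decomposition or, most economically, by the graph norm [7].
Then Schur's lemma is applied, and this is in turn obtained from the spectral
theorem or a functional calculus.

Can the relation be proved without this apparatus?

Section 2 gives such a proof. It keeps the graph norm and replaces the rest by the
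identity (7) below. Its only prerequisites are Fatou's lemma and the projection
theorem in Hilbert space, with its corollary, the Riesz representation theorem.
The relation is obtained in full generality, and the case $d=\infty$ is settled by
the same argument. Sections 3--5 evaluate $d$ for the groups treated in [1].

Two older ideas lie behind the method. Lengyel and Stone [8], and later Leinfelder
[9], built spectral subspaces from the growth of the iterates of an operator.
Atiyah, Patodi and Singer [10] used the fact that the decaying solutions of
$\dot u=-Au$ on a half-line start in the positive subspace of $A$. Formula (7) is
a discrete form of the usual energy identity for that equation. I have not seen it
applied to the present problem.

\section{General Proof of the Completeness Relation}

Let $T$ be a continuous unitary representation of a Lie group $G$ in a Hilbert
space ${\cal H}$, whose scalar product is linear in the second argument. Suppose
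that $T$ is irreducible, i.e., every nonzero invariant linear subspace is dense.

Fix a unit vector $|0\rangle$ and a closed subgroup $H$ whose operators change
$|0\rangle$ only by a phase; in [1] it is the group of all such elements. For
$x=gH$ the coherent state $|x\rangle$ is $T(g)|0\rangle$, up to a phase that
cancels in $|x\rangle\langle x|$. Let $dx$ be a nonzero invariant Radon measure on
$M=G/H$, and put
\begin{equation}
q(\psi)=\int dx\,|\langle x|\psi\rangle|^2,\qquad
d=\int dx\,|\langle x|0\rangle|^2 .
\end{equation}
These integrals may be infinite. The second is positive, since its integrand is
continuous and equals $1$ at $x=H$.

The statement to be proved is the following.

{\em The integral $q(\psi)$ equals $d$ for every unit vector $\psi$. If
$d<\infty$, then
\begin{equation}
\frac1d\int dx\,|x\rangle\langle x|=I ,
\end{equation}
where the integral converges weakly and also strongly.}

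We need two properties of $q$, which come from the invariance of $dx$ and from
Fatou's lemma respectively:
\begin{equation}
q(T(g)\psi)=q(\psi),\qquad
q(\psi)\le\liminf_m q(\psi_m)\quad\mbox{if }\psi_m\to\psi\mbox{ in }{\cal H}.
\end{equation}
It is enough to show that, for real $\lambda$,
\begin{equation}
q(\psi)<\lambda\|\psi\|^2\ \mbox{ for one }\psi
\quad\Longrightarrow\quad
q(\varphi)\le\lambda\|\varphi\|^2\ \mbox{ for all }\varphi .
\end{equation}
Indeed, if $q$ took two different values on unit vectors, a number $\lambda$
strictly between them would contradict (4). So let $\psi$ and $\lambda$ satisfy
the hypothesis of (4).

The vectors with finite $q$ form a linear space ${\cal E}$, containing $\psi$.
Give it the scalar product
\begin{equation}
(u,v)=\langle u|v\rangle+q(u,v),\qquad
q(u,v)=\int dx\,\langle u|x\rangle\langle x|v\rangle .
\end{equation}
This space is complete: a Cauchy sequence $v_n$ has a limit $v$ in ${\cal H}$, and
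(3) gives $q(v_n-v)\le\liminf_m q(v_n-v_m)\to0$. By the Riesz theorem there is a
bounded Hermitian operator $A$ in ${\cal E}$ with
\[
(u,Av)=\lambda\langle u|v\rangle-q(u,v).
\]
In particular $(\psi,A\psi)>0$. The operators $T(g)$ are unitary in ${\cal E}$ and
preserve this form, so they commute with $A$.

Let ${\cal L}$ be the Hilbert space of square-summable sequences
$w=(w_0,w_1,\ldots)$ of vectors of ${\cal E}$. For $w\in{\cal L}$ define
$w^+,w^-\in{\cal L}$ by
\begin{equation}
w^\pm_n=(w_n-w_{n+1})\pm A(w_n+w_{n+1}),\qquad n\ge0 .
\end{equation}
Since $\mathrm{Re}\,(a-b,A(a+b))=(a,Aa)-(b,Ab)$, we get a telescoping sum:
\begin{equation}
\|w^+\|_{\cal L}^2-\|w^-\|_{\cal L}^2
=4\sum_{n\ge0}\bigl[(w_n,Aw_n)-(w_{n+1},Aw_{n+1})\bigr]=4\,(w_0,Aw_0).
\end{equation}

Consider the initial values of the square-summable solutions of
$u^-=0$\,\footnote{If $A$ is a real number $a\ne-1$, this equation reads
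$u_{n+1}=\frac{1-a}{1+a}\,u_n$. Its nonzero solutions decay exactly when $a>0$,
which explains the choice of (6).}:
\begin{equation}
{\cal N}=\{u_0:\ u\in{\cal L},\ u^-=0\}.
\end{equation}
This linear subspace is invariant, because $T(g)$ commutes with $A$. By (7) we
have $(u_0,Au_0)\ge0$ on it, i.e.,
\begin{equation}
q(\varphi)\le\lambda\|\varphi\|^2\qquad(\varphi\in{\cal N}).
\end{equation}

Let us show that ${\cal N}\ne0$. By (7), every $w\in{\cal L}$ with $w_0=\psi$
satisfies $\|w^+\|_{\cal L}^2\ge4(\psi,A\psi)>0$. Thus the sequence
$(\psi,0,0,\ldots)^+$ lies at a positive distance from the subspace
$\{w^+:w_0=0\}$, and so some nonzero $u\in{\cal L}$ is orthogonal to this
subspace. Take for $w$ the sequence with an arbitrary $v\in{\cal E}$ in place
$n+1$ and zeros elsewhere. The orthogonality reads
\begin{equation}
0=(u_n,(A-1)v)+(u_{n+1},(A+1)v)=-(u^-_n,v),\qquad n\ge0 .
\end{equation}
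Hence $u^-=0$. Deleting the initial zero terms of $u$, if there are any, gives a
solution with $u_0\ne0$.

By irreducibility ${\cal N}$ is now dense in ${\cal H}$, and (3) extends (9) to
all of ${\cal H}$. This proves (4), and with it the equality $q(\psi)=d$ for all
unit vectors\footnote{The argument applies to any nonnegative quadratic form with
the properties (3). For the form of a bounded positive operator commuting with
$T$, it proves Schur's lemma.}.

If $d<\infty$, polarization gives $q(\varphi,\psi)=d\,\langle\varphi|\psi\rangle$,
which is (2) in the weak sense. For a compact set $C\subset M$, the
Cauchy--Schwarz inequality then yields
\begin{equation}
\Bigl\|\,|\psi\rangle-\frac1d\int_C dx\,|x\rangle\langle x|\psi\rangle\Bigr\|^2
\le\frac1d\int_{M\setminus C}dx\,|\langle x|\psi\rangle|^2 .
\end{equation}
The right side tends to zero as $C$ increases to $M$. The convergence is therefore
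strong, and the proof is complete.

The formulae that accompany (2) in [1] follow at once. Choose the phases of the
states $|x\rangle$ measurably, and put $c(x)=\langle x|\psi\rangle$ and
$K(x,y)=d^{-1}\langle x|y\rangle$. Applying (2) to $|\psi\rangle$ and taking matrix
elements, we find
\begin{gather}
|\psi\rangle=\frac1d\int dx\,c(x)\,|x\rangle,\qquad
\|\psi\|^2=\frac1d\int dx\,|c(x)|^2,\\
c(x)=\int dy\,K(x,y)\,c(y),\qquad K(x,z)=\int dy\,K(x,y)\,K(y,z).
\end{gather}

We turn to examples. In each of them the irreducibility of $T$ is classical, and
only the constant $d$ has to be found.

\section{Case of the Weyl Group}

Here $H$ is the centre and $M={\mathbb C}^N$ with Lebesgue measure. The states are
$|\alpha\rangle=D(\alpha)|\psi_0\rangle$, where
$D(\alpha)=\exp(\alpha a^+-\bar\alpha a)$ and $\psi_0$ is any unit vector. For unit
$\psi$ put
\begin{equation}
F(\psi_0,\psi)=\int d^{2N}\alpha\,|\langle\psi|D(\alpha)|\psi_0\rangle|^2 .
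\end{equation}
By Section 2, which did not assume finiteness, $F$ is independent of $\psi$. The
substitution $\alpha\to-\alpha$ shows that $F$ is symmetric in its arguments, so it
is also independent of $\psi_0$. Taking the vacuum for both vectors, we obtain
$d=\int d^{2N}\alpha\,e^{-|\alpha|^2}=\pi^N$. Thus for every $\psi_0$
\begin{equation}
\frac1{\pi^N}\int d^{2N}\alpha\,|\alpha\rangle\langle\alpha|=I .
\end{equation}

\section{Case of a Compact Group}

Now $M$ has finite volume. Summing the equalities $q(e_i)=d$ over an orthonormal
basis of ${\cal H}$ gives
\begin{equation}
d\cdot\dim{\cal H}=\int dx\,\langle x|x\rangle=\mathrm{vol}\,M .
\end{equation}
For $SU(2)$, take the representation of spin $j$, an initial vector of any weight
$\mu$, and the diagonal subgroup as $H$. Then $M$ is the unit sphere, of area
$4\pi$, and
\begin{equation}
\frac{2j+1}{4\pi}\int d{\bf n}\,|\mu,{\bf n}\rangle\langle\mu,{\bf n}|=I .
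\end{equation}

\section{Case of the $SU(1,1)$ Group}

Take the representation with lowest weight $k>0$ of $SU(1,1)$ or of its universal
covering group, and start from the lowest weight vector. Then $M$ is the unit disk
with the measure $d\mu(\zeta)=(1-|\zeta|^2)^{-2}d^2\zeta$, and
$|\langle0|\zeta\rangle|^2=(1-|\zeta|^2)^{2k}$; see [1]. Consequently
\begin{equation}
d=\pi\int_0^1(1-t)^{2k-2}\,dt .
\end{equation}
For $k>1/2$ this gives
\begin{equation}
\frac{2k-1}{\pi}\int d\mu(\zeta)\,|\zeta\rangle\langle\zeta|=I .
\end{equation}
For $0<k\le1/2$ we have $d=\infty$. Section 2 then shows that
$\int d\mu(\zeta)\,|\langle\zeta|\psi\rangle|^2$ diverges for every $\psi\ne0$, so
no relation of the form (19) holds in this range.

\end{document}
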